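\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\crate}{\mathit{cr}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CL}{\mathsf{C}_{=}\mathsf{L}}
\newcommand{\GapL}{\mathsf{GapL}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\title{Distinguishing Hidden Markov Chains\\ in Parallel and at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Hidden Markov Chains (HMCs) are distinguishable if a monitor that sees one observation sequence can tell, with arbitrarily small error, which of them produced it.
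Kiefer and Sistla showed that this property is decidable in polynomial time, by linear programming, and that the error of the likelihood monitor decays exponentially.
We strengthen both results.
First, we characterize distinguishability by a comparison of spectral radii.
This puts the problem in probabilistic logspace $\PL$, and hence in $\NC^2$; its complement is $\CL$-hard.
Second, we determine the optimal error exponent of arbitrary HMCs, with an explicit rate of convergence.
We give a fully polynomial randomized approximation scheme for the optimal error after $n$ observations.
As a consequence, the exponent can be approximated within~$\delta$ in randomized time polynomial in the input size and $1/\delta$.
Approximating it to exponential precision is $\#\mathsf P$-hard.
\end{abstract}

\section{Introduction}

A Hidden Markov Chain (HMC) is a finite Markov chain whose states emit observations.
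Several states may emit the same observation, so an observer does not in general know the current state.
Suppose that one of two known HMCs $H_1,H_2$ is running, and that a \emph{monitor} reads its observations and must name it.
The HMCs are \emph{distinguishable} if the error probability can be made arbitrarily small.
This situation arises in classification, in fault diagnosis and in runtime verification.

Kiefer and Sistla~\cite{KS} studied two questions: how hard is it to decide distinguishability, and how many observations does a monitor need?
For the first they obtained a polynomial-time algorithm, by a reduction to the distance-one problem of Chen and Kiefer~\cite{CK}.
For the second they bounded the error after $n$ observations by $2\exp(-c^2n/(18m))$, where $m$ is the total number of states, $n$ is a multiple of~$m$, and $c>0$ is computable in polynomial time.

Both answers rest on linear programming, which is $\mathsf P$-complete in general.
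In contrast, \emph{equivalence} of HMCs needs only linear algebra and lies in $\NC$~\cite{Tzeng,KMOWW}.
To our knowledge no $\NC$ algorithm for distinguishability was known.
Moreover, the number of observations derived from~$c$ can exceed the optimum by an exponential factor (Example~\ref{ex-ladder}).

Our decision procedure uses \emph{collisions}.
Start two independent runs in states $s$ and~$t$, and consider the probability that their first $n$ observations agree.
Its exponential rate $\crate(s,t)$ is a spectral radius, and the Cauchy--Schwarz inequality gives $\crate(s,t)^2\le \crate(s,s)\,\crate(t,t)$.
We prove that two recurrent states are distinguishable exactly when this inequality is strict.
One might expect collisions to be too coarse for this purpose, as they are typically dominated by words that a single run almost never produces.
The proof shows that equality forces a comparison of probabilities on \emph{all} words.

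\para{Main Contributions.}
\begin{itemize}
\item We characterize distinguishability by collision rates, and deduce that it lies in $\PL\subseteq\NC^2$. So it is decidable in space $O(\log^2)$, and it is not $\mathsf P$-complete unless $\mathsf P=\NC^2$. Its complement is $\CL$-hard (Section~\ref{sec-decide}).
\item We show that the least possible error after $n$ observations is $2^{-nE\pm O(\sqrt n\log n)}$, and give a formula for~$E$. No irreducibility, aperiodicity or positivity is assumed (Section~\ref{sec-monitors}).
\item We approximate this error within a factor $1\pm\delta$ in randomized polynomial time. This yields approximations of $E$ and of the optimal number of observations (Section~\ref{sec-compute}).
\item The same complexity bounds hold for monitorability of stochastic systems (Section~\ref{sec-verification}).
\end{itemize}
We do not close the gap between $\CL$ and $\PL$.
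Proofs omitted from the main text are in the appendix.

\para{Related Work.}
Bertrand, Haddad and Lefaucheux~\cite{BHL} used~\cite{CK} to decide approximate diagnosability in polynomial time.
Akshay et al.~\cite{ABFG} gave a second polynomial-time procedure for distinguishability, based on stationary distributions.
Darwin and Kiefer~\cite{DK} related the running time of the sequential probability ratio test to Lyapunov exponents.
Their exponents describe typical runs, whereas the error after a fixed number of observations depends on large deviations.

Collision probabilities were used as a similarity measure for HMCs in~\cite{LPN}, and their rates were studied in~\cite{AL}.
The measures in Lemma~\ref{lem-gibbs} are a simple case of the Gibbs measures of Feng and Lau~\cite{FL}.
The closest precedent for our criterion is by Feng, Lo and Shen~\cite{FLS}, building on Protasov and Voynov~\cite{PV}.
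They use such measures to show that an identity between spectral radii of Kronecker powers decides whether the nonzero products of given matrices grow uniformly.
Spectral radii also underlie the $\NC$ algorithm of Baier et al.~\cite{BKKMW} for Markov chains and unambiguous automata.

Optimal error exponents go back to Chernoff~\cite{Chernoff}; see~\cite{Natarajan} for fully observed Markov chains and~\cite{CJPS} for their derivation from large deviation principles.
The optimal error itself is called \emph{statistical similarity} by Bhattacharyya et al.~\cite{BGMMPV}, who approximate it for product distributions.
Bhattacharyya, Cormode, Fu and Meel~\cite{BCFM} recently approximated the total variation distance of weighted tree automata, which include HMCs over a finite horizon.
That distance is one minus the error, so their result gives no relative approximation of a small error.
Our algorithm shares with theirs the plan of keeping a small weighted sample of prefixes.
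It also uses sensitivity sampling~\cite{LS} and the grouping of likelihood ratios from~\cite{FLL}.
A related approximation scheme is the one for $\#$NFA~\cite{ACJR}.

\section{Definitions}

\para{Notation.}
Logarithms are to base~$2$.
For a nonnegative matrix $A$, we write $\|A\|$ for the sum of its entries, $\rho(A)$ for its spectral radius, and $A[D]$ for its principal submatrix on~$D$.
We write $f\lesssim g$ if $f\le cg$ for a constant $c$ that may depend on the HMCs but not on the word or its length, and $f\asymp g$ if $f\lesssim g\lesssim f$.
For nonnegative numbers we have
\begin{equation}\label{eq-min}
\min\Big\{\sum_i a_i,\sum_j b_j\Big\}\le\sum_{i,j}\min\{a_i,b_j\}.
\end{equation}

\para{Hidden Markov Chains.}
An HMC over a finite alphabet $\Sigma$ consists of a finite set of states, transition probabilities $\phi(s,t)$, an observation $O(s)\in\Sigma$ for each state~$s$, and an initial state.
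In algorithms, probabilities are fractions written in binary.
We fix HMCs $H_1,H_2$ with disjoint state sets $S_1,S_2$ and initial states $s_{1,0},s_{2,0}$, and put $S:=S_1\cup S_2$ and $m:=|S|$.
A state is \emph{recurrent} if it lies in a bottom strongly connected component (BSCC).

For $a\in\Sigma$ define the $S\times S$ matrix $M(a)$ by $M(a)_{s,t}:=\phi(s,t)$ if $O(s)=a$, and $0$ otherwise.
Put $M(a_1\cdots a_n):=M(a_1)\cdots M(a_n)$.
Let $P_s$ be the law on $\Sigma^\omega$ of the observations from~$s$, and $P_i:=P_{s_{i,0}}$.
For a measure $\mu$ and a finite word $w$ we abbreviate $\mu(w\Sigma^\omega)$ to $\mu(w)$.
Thus $P_s(w)=\sum_t M(w)_{s,t}$.

\para{Monitors and Distinguishability.}
For probability measures $\mu,\nu$ on $\Sigma^\omega$ let
\[
e_n(\mu,\nu):=\sum_{w\in\Sigma^n}\min\{\mu(w),\nu(w)\},\qquad e_n:=e_n(P_1,P_2).
\]
This sequence is nonincreasing.
It tends to $0$ if and only if $\mu$ and $\nu$ are mutually singular, written $\mu\perp\nu$.
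The \emph{error} of a monitor is the probability that it answers~$2$ under $P_1$ plus the probability that it answers~$1$ under~$P_2$.
Among monitors that answer after $n$ observations, the least error is~$e_n$.
It is attained by the \emph{likelihood monitor}, which on input $w$ answers an $i$ that maximizes $P_i(w)$.
The HMCs are distinguishable if and only if $P_1\perp P_2$ \cite[Proposition~1]{KS}.

\para{The Pair Graph.}
Let $K(w):=M(w)\otimes M(w)$ and $K:=\sum_{a\in\Sigma}K(a)$.
For $x,y\in S\times S$ write $x\xrightarrow{w}y$ if $K(w)_{x,y}>0$.
This defines the \emph{pair graph}, with initial pair $x_0:=(s_{1,0},s_{2,0})$.
A \emph{component} is a strongly connected component of this graph that contains a cycle.
The \emph{collision rate} of $s,t\in S$ is
\[
\crate(s,t):=\lim_{n\to\infty}\Big(\sum_{w\in\Sigma^n}P_s(w)P_t(w)\Big)^{1/n}.
\]
The inner sum is the sum of row $(s,t)$ of $K^n$.
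By Perron--Frobenius theory, $\crate(s,t)$ is therefore the spectral radius of $K$ restricted to the pairs reachable from $(s,t)$.
It is also the largest $\rho(K[D])$ over the components $D$ reachable from $(s,t)$, or $0$ if there is none.

\para{Complexity Classes.}
A $\GapL$ function is the number of accepting paths minus the number of rejecting paths of a nondeterministic logspace machine with a polynomial clock.
The classes $\CL$ and $\PL$ consist of the sets $\{x: f(x)=0\}$ and $\{x:f(x)>0\}$, respectively, for $f\in\GapL$.
We have $\NL\subseteq\CL\subseteq\PL\subseteq\NC^2$, and singularity of integer matrices is $\CL$-complete~\cite{AO}.
We use two closure properties.
\begin{itemize}
\item $\GapL$ is closed under sums and products of polynomially many terms. For matrices with $\GapL$ entries, the entries of iterated products and the coefficients of the characteristic polynomial are in $\GapL$~\cite{AO,AAM}.
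\item $\PL$ is closed under logspace-uniform constant-depth circuits with $\PL$ oracle gates~\cite{Ogihara,BF}.
\end{itemize}

\section{Parallel Decidability of the Distinguishability Problem}\label{sec-decide}

\begin{theorem}\label{thm-criterion}
The HMCs $H_1,H_2$ are not distinguishable if and only if some pair $(s,t)$ of recurrent states is reachable from $x_0$ and satisfies
$\crate(s,t)=\crate(s,s)=\crate(t,t)$.
\end{theorem}

\begin{example}
Consider a four-state chain that tosses two coins alternately, showing $a$ with probability $\frac13$ and $\frac23$, respectively, and $b$ otherwise.
Let $H_1,H_2$ be copies of it that start in the two different $a$-states.
They have the same stationary behaviour, and they can produce the same words.
Every reachable pair $(s,t)$ is out of phase, so $\crate(s,t)\le\frac49$, while $\crate(s,s)=\crate(t,t)=\frac59$.
Hence $H_1,H_2$ are distinguishable. \qed
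\end{example}

Theorem~\ref{thm-criterion} follows from Lemma~\ref{lem-recurrent} and Proposition~\ref{prop-collision} below.

\begin{lemma}\label{lem-recurrent}
(i) If $(s',t')$ is reachable from $(s,t)$ and $P_{s'}\not\perp P_{t'}$, then $P_s\not\perp P_t$.

(ii) If $P_1\not\perp P_2$, then $P_s\not\perp P_t$ for some pair of recurrent states reachable from~$x_0$.
\end{lemma}
\begin{proof}
(i) If $(s,t)\xrightarrow{u}(s',t')$, then $e_{|u|+n}(P_s,P_t)\ge\min\{M(u)_{s,s'},M(u)_{t,t'}\}\cdot e_n(P_{s'},P_{t'})$.

(ii) Let $\eta_k$ be the sum, over $i=1,2$, of the probability that $H_i$ is in a nonrecurrent state after $k$ transitions.
Then $\eta_k\to0$.
Split $P_1(w)$ and $P_2(w)$ according to the state after $k$ transitions, and apply~\eqref{eq-min} to the recurrent terms.
This gives
$e_{k+n}\le\eta_k+|\Sigma|^k\sum_{(s,t)}e_n(P_s,P_t)$,
where $(s,t)$ ranges over the reachable pairs of recurrent states.
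If $P_s\perp P_t$ for all of them, then $\lim_n e_n\le\eta_k$ for every~$k$, so $P_1\perp P_2$.
\end{proof}

\begin{lemma}\label{lem-gibbs}
For every component $D$ there is a shift-invariant ergodic probability measure $\lambda_D$ on $\Sigma^\omega$ with
$\lambda_D(w)\asymp\rho_D^{-|w|}\,\|K(w)[D]\|$, where $\rho_D:=\rho(K[D])>0$.
\end{lemma}
\begin{proof}
The matrix $K[D]$ is irreducible.
Let $l$ and $r$ be positive left and right eigenvectors for $\rho_D$, with $lr=1$.
The Markov chain on $D$ with transition probabilities $K_{x,y}r_y/(\rho_Dr_x)$ is irreducible, with stationary distribution $(l_xr_x)_x$.
Each $(s,t)\in D$ has an outgoing edge, so $O(s)=O(t)$; let the pair emit this observation.
Let $\lambda_D$ be the law of the observations of the stationary chain.
It is ergodic, being a factor of a stationary irreducible Markov chain.
Paths between elements of $D$ stay in $D$, so $\lambda_D(w)=\rho_D^{-|w|}\,l\,K(w)[D]\,r$.
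The claim follows since $l,r$ are positive.
\end{proof}

\begin{proposition}\label{prop-collision}
For recurrent states $s,t$ the following are equivalent:
\[
\text{(a) } P_s\not\perp P_t;\qquad
\text{(b) } \crate(s,t)=\crate(s,s)=\crate(t,t);\qquad
\text{(c) } \crate(s,t)^2=\crate(s,s)\,\crate(t,t).
\]
\end{proposition}
\begin{proof}
Let $C,C'$ be the BSCCs of $s,t$.
The diagonal pairs $(r,r)$ with $r\in C$ lie in one component $\Delta\subseteq C\times C$.
In particular they have the same collision rate.
Define $\Delta'$ likewise for~$C'$.

\emph{(a) implies (b).}
We use the following consequence of \cite[Theorem~7]{CK}.
If $P_s\not\perp P_t$, then there are a word $u$ and nonzero vectors $0\le\psi\le M(u)_{s,\cdot}$ and $0\le\psi'\le M(u)_{t,\cdot}$ with $\sum_r\psi_rP_r=\sum_r\psi'_rP_r$.
Choose $r$ with $\psi_r>0$; then $r\in C$.
For all $w$, both $P_s(uw)$ and $P_t(uw)$ are at least $\psi_rP_r(w)$.
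Hence $\crate(s,t)\ge\crate(r,r)=\crate(s,s)$.
By symmetry $\crate(s,t)\ge\crate(t,t)$.
The Cauchy--Schwarz inequality gives $\crate(s,t)^2\le\crate(s,s)\,\crate(t,t)$, so all three rates are equal.

\emph{(b) implies (c)} trivially.

\emph{(c) implies (a).}
Let $g(w):=\sum_{r\in C}P_r(w)=\|M(w)[C]\|$, and define $g'$ likewise for~$C'$.
Since $\Delta$ contains the diagonal of $C\times C$,
\[
g(w)^2/m^2\ \le\ \sum_{r,r'\in C}M(w)_{r,r'}^2\ \le\ \|K(w)[\Delta]\|\ \le\ g(w)^2 .
\]
So Lemma~\ref{lem-gibbs} gives, for words of length $n$,
\begin{equation}\label{eq-diag}
\lambda_\Delta(w)\asymp\rho_\Delta^{-n}g(w)^2,\qquad
\lambda_{\Delta'}(w)\asymp\rho_{\Delta'}^{-n}g'(w)^2 .
\end{equation}
Summing over $w$ and using $P_s(w)\le g(w)$ shows $\crate(s,s)\le\rho_\Delta$.
Equality holds because $(s,s)\in\Delta$.
Likewise $\crate(t,t)=\rho_{\Delta'}$.
By~(c), some component $D\subseteq C\times C'$ reachable from $(s,t)$ has $\rho_D=\sqrt{\rho_\Delta\rho_{\Delta'}}$.
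As $\|K(w)[D]\|\le g(w)g'(w)$, we obtain
\begin{equation}\label{eq-geo}
\lambda_D(w)\lesssim\sqrt{\lambda_\Delta(w)\,\lambda_{\Delta'}(w)} .
\end{equation}
Sum over $w\in\Sigma^n$, write the product under the root as minimum times maximum, and apply Cauchy--Schwarz.
This yields $1\lesssim\sqrt{2e_n(\lambda_\Delta,\lambda_{\Delta'})}$.
Two ergodic measures are either equal or mutually singular, so $\lambda_\Delta=\lambda_{\Delta'}$.
Now \eqref{eq-geo} reads $\lambda_D(w)\lesssim\lambda_\Delta(w)$, and the same dichotomy gives $\lambda_D=\lambda_\Delta$.

By \eqref{eq-diag} we have $\rho_\Delta^{-n/2}g(w)\asymp\rho_{\Delta'}^{-n/2}g'(w)$.
The sums of $g$ and $g'$ over $\Sigma^n$ are the constants $|C|$ and $|C'|$.
Hence $\rho_\Delta=\rho_{\Delta'}=\rho_D$ and $g\asymp g'$.
From $\lambda_D=\lambda_\Delta$ we then get
\[
g(w)^2\ \lesssim\ \|K(w)[D]\|\ \le\sum_{(r,r')\in D}P_r(w)P_{r'}(w)\ \lesssim\ g(w)\sum_{(r,r')\in D}\min\{P_r(w),P_{r'}(w)\}.
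\]
Cancel $g(w)$ where it is nonzero, and sum over $\Sigma^n$.
We obtain $1\lesssim\sum_{(r,r')\in D}e_n(P_r,P_{r'})$.
So $P_r\not\perp P_{r'}$ for some $(r,r')\in D$, and Lemma~\ref{lem-recurrent}(i) gives~(a).
\end{proof}

Collision rates are algebraic numbers, possibly of high degree, and we must compare them exactly.

\begin{lemma}\label{lem-perron}
Deciding whether two nonnegative integer matrices have the same spectral radius is in~$\PL$.
\end{lemma}

\begin{theorem}\label{thm-PL}
Distinguishability of HMCs is in $\PL$, and hence in $\NC^2$.
Its complement is $\CL$-hard under logspace many-one reductions, even for two observation symbols.
\end{theorem}
\begin{proof}
Multiply $K$ by the product of the denominators of its entries, which can be done in logspace~\cite{HAB}.
Recurrence and reachability in the pair graph are decided by $\NL$ queries.
For each reachable pair $(s,t)$ of recurrent states, form the three submatrices of $K$ that define $\crate(s,t)$, $\crate(s,s)$ and $\crate(t,t)$, and compare them by Lemma~\ref{lem-perron}.
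By Theorem~\ref{thm-criterion} this decides the problem.
It uses a constant number of rounds of $\PL$ queries, so the problem is in~$\PL$.

For a language in $\CL$, take a probabilistic logspace machine that tosses exactly $T$ coins, with $T$ polynomial, and accepts with probability $\frac12$ precisely on the inputs in the language.
The states of $H_1$ are its time-stamped configurations, and final configurations lead back to the initial one.
Accepting configurations emit $b$, and all others emit~$a$.
So $H_1$ emits independent blocks $a^Tb$ or $a^{T+1}$.
Let $H_2$ emit these two blocks with probability $\frac12$ each.
If the acceptance probability is $\frac12$, then $P_1=P_2$.
Otherwise $P_1\perp P_2$ by the law of large numbers.
\end{proof}

\section{Monitors with Optimal Error}\label{sec-monitors}

We now determine the decay of $e_n$.
In \cite[Theorem~5]{KS} it is shown that $e_{Nm}\le2\exp(-c^2N/18)$ for distinguishable HMCs.
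The constant $c$ there is a lower bound on the total variation distance of the next $m$ observations, valid for all reachable pairs of conditional state distributions.
No choice of such a constant gives a good bound in general.

\begin{example}\label{ex-ladder}
Let both HMCs have states $0,\dots,k$ and start in~$0$.
A state $i<k$ emits $a$, moves to $i+1$ with probability $\frac18$, and stays otherwise.
State $k$ is absorbing and emits a symbol that identifies the HMC.
The first $m=2k+2$ observations reveal this symbol with probability at most $\binom{2k+1}{k}8^{-k}\le2^{-k}$, so $c\le2^{-k}$.
To guarantee error $\frac14$, the bound above needs more than $4^k$ observations.
In fact $O(k)$ suffice, and $e_n^{1/n}\to\frac78$ for every~$k$. \qed
\end{example}

Let $\beta\ge1$ be the least integer such that all positive transition probabilities are at least $2^{-\beta}$.
Let $V\subseteq S_1\times S_2$ be the set of pairs reachable from~$x_0$.
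From now on we consider only components inside~$V$.
If there is none, then $e_n=0$ for $n\ge m^2$; we exclude this case.
Write $D\preceq D'$ if $D'$ is reachable from $D$, allowing $D=D'$.
For $x=(s,t)$ and $y=(s',t')$ in $V$, and $\alpha\in[0,1]$, define
\[
p_{xy}(w):=M(w)_{s,s'},\qquad q_{xy}(w):=M(w)_{t,t'},\qquad
Z_n^\alpha(x,y):=\sum_{w\in\Sigma^n:\ x\xrightarrow{w}y}p_{xy}(w)^\alpha q_{xy}(w)^{1-\alpha}.
\]

\begin{lemma}\label{lem-pressure}
For each component $D$, the limit $\Lambda_D(\alpha):=-\lim_n\frac1n\log\|Z_n^\alpha[D]\|$ exists.
It is a continuous concave function $[0,1]\to[0,\beta]$, and for all $n\ge1$
\[
0\ \le\ \log\|Z_n^\alpha[D]\|+n\Lambda_D(\alpha)\ \le\ \beta m^2+4\log m .
\]
\end{lemma}

Define the \emph{error exponent}
\begin{equation}\label{eq-E}
E:=\min_{D\preceq D'}\ \max_{\alpha\in[0,1]}\ \min\{\Lambda_D(\alpha),\Lambda_{D'}(\alpha)\}.
\end{equation}

\begin{theorem}\label{thm-exponent}
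There is an absolute constant $c_0$ such that for all $n\ge1$
\[
|\log e_n+nE|\ \le\ c_0\sqrt n\,(\beta m^2+\log n).
\]
\end{theorem}

Together with the bound from~\cite{KS}, this shows that $E>0$ if and only if $H_1,H_2$ are distinguishable.
In that case the likelihood monitor reaches error $\varepsilon$ after $(1+o(1))E^{-1}\log\frac1\varepsilon$ observations, as $\varepsilon\to0$.
No monitor that reads a fixed number of observations achieves a smaller leading constant.

Formula~\eqref{eq-E} involves two components, because evidence collected in one component can be cancelled in a later one.

\begin{example}
Let each HMC have an initial $a$-state, followed by a $b$-state, followed by an absorbing state that identifies the HMC.
In $H_1$ the first two states have loops of probability $\frac12$ and $\frac18$, and in $H_2$ of probability $\frac18$ and $\frac12$.
There are two components $D\preceq D'$, with $\Lambda_D(\alpha)=3-2\alpha$ and $\Lambda_{D'}(\alpha)=1+2\alpha$.
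Each alone would give the exponent~$3$.
But $E=2$, as witnessed by the words $a^{n/2}b^{n/2}$. \qed
\end{example}

\section{Computing the Error}\label{sec-compute}

Estimating $e_n$ by simulating the HMCs takes about $1/e_n$ samples, which is exponential in~$n$.
The following theorem avoids this.

\begin{theorem}\label{thm-fpras}
There is a randomized algorithm that, given $H_1,H_2$, $n$ and $\delta\in(0,1)$, outputs a number in $[(1-\delta)e_n,(1+\delta)e_n]$ with probability at least $\frac45$.
Its running time is polynomial in the size of the HMCs, in $n$ and in $1/\delta$.
\end{theorem}

Put $F(w):=\min\{P_1(w),P_2(w)\}$.
The algorithm relies on an approximate factorization of $F(uv)$.
Let $\I:=V\times\{-\beta n,\dots,\beta n\}$.
For $i=(y,j)\in\I$ with $y=(s,t)$, define
\[
f_i(u):=\begin{cases}q_{x_0y}(u)&\text{if }x_0\xrightarrow{u}y\text{ and }2^j\le p_{x_0y}(u)/q_{x_0y}(u)<2^{j+1},\\0&\text{otherwise,}\end{cases}
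\]
and $g_i(v):=\min\{2^jP_s(v),P_t(v)\}$.
For $|u|\le n$ we have
\begin{equation}\label{eq-factor}
\max_{i\in\I}f_i(u)g_i(v)\ \le\ F(uv)\ \le\ 2\sum_{i\in\I}f_i(u)g_i(v).
\end{equation}
To see this, expand $P_1(uv)$ and $P_2(uv)$ according to the state after~$u$.
Keeping one term of each sum gives the left inequality.
The right one follows from~\eqref{eq-min}, since every ratio that occurs lies in $[2^{-\beta n},2^{\beta n}]$.

Let $R:=\lceil40n/\delta^2\rceil$.
The algorithm keeps a list of words $u$ with weights $\omega_u$.
It starts with the empty word, of weight~$1$, and performs $n$ rounds of the following steps.
\begin{enumerate}
\item Replace each word $u$ by the words $ua$, for $a\in\Sigma$, each with weight $\omega_u$. Let $N$ be the new length of the list.
\item Compute $W_i:=\sum_u\omega_uf_i(u)$ for $i\in\I$, and $\sigma_u:=\sum_{i:W_i>0}\omega_uf_i(u)/W_i$ for each listed~$u$.
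\item Let $\pi_u$ be the least power of two that is at least $\min\{1,R\sigma_u+1/N\}$. Independently for each~$u$, keep $u$ with probability $\pi_u$, and if it is kept divide its weight by~$\pi_u$.
\end{enumerate}
The output is $\sum_u\omega_uF(u)$.
The list stays short because $\sum_u\sigma_u\le|\I|$.
The variance stays small because, by~\eqref{eq-factor}, the word $u$ accounts for at most a fraction $2\sigma_u$ of the expected output.

\begin{corollary}\label{cor-compute}
Each of the following can be computed by a randomized algorithm with success probability at least~$\frac34$.
\begin{enumerate}
\item[(1)] The exponent $E$ up to an additive error $\delta$, in time polynomial in the input size and $1/\delta$.
\item[(2)] For distinguishable HMCs and $\varepsilon,\delta\in(0,1)$, a number $n$ with $e_n\le\varepsilon$ and $e_{n-1}>(1-\delta)\varepsilon$, in time polynomial in the input size, $1/\delta$ and this~$n$.
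\end{enumerate}
\end{corollary}
\begin{proof}
(1) Choose $n$, polynomial in $\beta m^2/\delta$, with $c_0(\beta m^2+\log n)/\sqrt n+2/n\le\delta$.
Compute $\tilde e_n$ within a factor~$2$ of $e_n$, and output $-\lfloor\log\tilde e_n\rfloor/n$.
This is correct by Theorem~\ref{thm-exponent}.

(2) For $n=1,2,\dots$ compute an estimate $\tilde e_n$ of $e_n$ with relative error $\delta/2$.
Taking the median of $O(n)$ runs makes the failure probability at most $2^{-n-2}$.
Stop at the first $n$ with $\tilde e_n\le(1-\delta/2)\varepsilon$.
If no estimate fails, then $e_n\le\varepsilon$ and $e_{n-1}>\frac{1-\delta/2}{1+\delta/2}\,\varepsilon\ge(1-\delta)\varepsilon$.
\end{proof}

So an essentially optimal number of observations can be found in time polynomial in the time that the monitor itself will take.
The dependence on $1/\delta$ in~(1) is unlikely to be replaceable by $\log(1/\delta)$:

\begin{proposition}\label{prop-hard}
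Approximating $E$ up to an additive error $\delta$, given in binary, is $\#\mathsf P$-hard.
\end{proposition}

\section{Application: Runtime Verification}\label{sec-verification}

In runtime verification there is a single HMC $H$, with initial state $s_0$, whose BSCCs are marked good or bad.
Both kinds are reached with positive probability.
The HMC is \emph{monitorable}~\cite{SZF,KS} if, for every $\varepsilon>0$, some monitor raises an alarm with probability at least $1-\varepsilon$ given that the run is bad, and at most $\varepsilon$ given that it is good.
This was shown to be decidable in polynomial time in \cite[Corollary~19]{KS}.

\begin{corollary}
The HMC $H$ is not monitorable if and only if, in the pair graph of $H$, some pair $(s,t)$ is reachable from $(s_0,s_0)$ such that $s$ is in a bad BSCC, $t$ is in a good BSCC, and $\crate(s,t)=\crate(s,s)=\crate(t,t)$.
Monitorability is in $\PL$, and its complement is $\CL$-hard.
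\end{corollary}
\begin{proof}
By \cite[Proposition~18]{KS}, $H$ is monitorable if and only if the HMCs $H_1,H_2$ obtained by conditioning on bad and on good runs are distinguishable.
The graph of $H_1$ is that of $H$, restricted to the states that can reach a bad BSCC.
Its BSCCs are the bad BSCCs of $H$, with unchanged probabilities.
The same holds for $H_2$ and the good BSCCs.
So Theorem~\ref{thm-criterion} gives the criterion, which is checked as in Theorem~\ref{thm-PL}.
For hardness, join two HMCs by a new initial state with a fair coin toss, and mark the BSCCs of one as bad and those of the other as good, as in~\cite[Section~6]{KS}.
\end{proof}

The conditioned HMCs are computable in polynomial time, so Sections \ref{sec-monitors} and~\ref{sec-compute} apply to monitoring as well.

\section{Conclusions}

Distinguishability of HMCs reduces to graph reachability and the comparison of spectral radii, and it lies in $\PL$.
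The likelihood monitor has an exact error exponent for all HMCs, and both its error and its exponent can be approximated efficiently.

Two questions remain open.
The first is whether non-distinguishability lies in $\CL$, which would match our lower bound.
Our algorithm uses sign tests to single out the largest root of a polynomial, and we have not been able to replace them by zero tests.
The second is whether $E$ can be approximated within a constant \emph{factor} in polynomial time when it is exponentially small.
Corollary~\ref{cor-compute} achieves this only in time polynomial in the input size and $1/E$.

\appendix

\section{Proofs of Section~\ref{sec-decide}}

\begin{proof}[Proof of Lemma~\ref{lem-perron}]
Let $A,B$ have characteristic polynomials $\chi_A,\chi_B$.
Let $Y:=A\oplus B$, of dimension~$d$, with characteristic polynomial $\chi=\chi_A\chi_B$ and eigenvalues $z_1,\dots,z_d$.
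The number $\rho:=\rho(Y)$ is one of them, and
\begin{equation}\label{eq-common}
\rho(A)=\rho(B)\quad\Longleftrightarrow\quad\chi_A(\rho)=\chi_B(\rho)=0.
\end{equation}
We construct a polynomial that is positive at $\rho$ and at no other real root of~$\chi$.
Merging many scales into one sign condition is in the spirit of~\cite{BRS}.

\emph{A grid.}
From the bit lengths of the entries compute $k\ge1$ with $2\|Y\|\le2^k$, and put $b:=kd^2$.
The differences $z_i-z_j$ are the eigenvalues of the integer matrix $Y\otimes I-I\otimes Y$.
They have modulus at most $2^k$, and the product of the nonzero ones is a nonzero integer.
So every nonzero difference has modulus in $[2^{-b},2^b]$.
Put $L:=(2b+1)d^2+1$, and multiply $A$ and $B$ by $2^bL$, keeping the notation.
Now the nonzero differences have modulus in $[L,2^{2b}L]$.
Let
\[
X:=\{2^j(L+i): 0\le j\le2b,\ 1\le i\le L\}.
\]
For every $y\in[L,2^{2b}L]$ there is $x\in X$ with $0<x-y\le x/L$: take $j$ with $2^jL\le y<2^{j+1}L$, and the least $i$ with $2^j(L+i)>y$.

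\emph{Isolating $\rho$.}
For $x\in X$ consider
\[
h_x(z):=\frac{x\,\chi'(z+x)}{\chi(z+x)}=\sum_{i=1}^d\frac{x}{z+x-z_i}.
\]
At $z=\rho$ every term has modulus at most~$1$.
Hence $\sum_xh_x(\rho)^2\le(2b+1)Ld^2<L^2$.
Now let $z<\rho$ be a real root of $\chi$, and choose $x$ for $y:=\rho-z$.
Then $z+x>\rho$, so all terms have positive real part, and the term with $z_i=\rho$ equals $x/(x-y)\ge L$.
Hence $h_x(z)\ge L$.
Clearing denominators in $L^2-\sum_xh_x^2$, define
\[
Q(z):=L^2\prod_{x\in X}\chi(z+x)^2-\sum_{x\in X}x^2\chi'(z+x)^2\prod_{x'\in X\setminus\{x\}}\chi(z+x')^2 .
\]
Then $Q(\rho)>0$, and $Q(z)\le0$ at every other real root $z$ of~$\chi$.
The latter also holds if some $\chi(z+x)$ is zero, since then the first product vanishes.
Put $G:=Q\cdot(\chi_A^2+\chi_B^2)$.
By~\eqref{eq-common}, $\rho(A)=\rho(B)$ if and only if $G$ is positive at no real root of~$\chi$.

\emph{Counting.}
For a real polynomial $f$, let $\mathrm{sig}(f)$ be the signature of the symmetric matrix
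$\big(\mathrm{tr}(f(Y)Y^{i+j})\big)_{0\le i,j<d}$.
By Hermite's theorem \cite[Chapter~4]{BPR}, $\mathrm{sig}(f)$ is the sum of the signs of $f$ over the distinct real roots of~$\chi$.
So the number of real roots at which $G$ is positive is $\frac12(\mathrm{sig}(G)+\mathrm{sig}(G^2))$.

The set $X$ has polynomial size, and its elements are computable in logspace.
The matrix $G(Y)$ arises from $Y$ and the coefficients of $\chi_A,\chi_B,\chi$ by a constant number of layers of polynomial-size sums and matrix products.
So the entries of the two symmetric matrices, and the coefficients of their characteristic polynomials, are $\GapL$ functions.
These polynomials have only real roots.
By Descartes' rule, the signatures are therefore logspace functions of the signs of the coefficients, as in~\cite{HT}.
Each sign is determined by two $\PL$ queries, and the lemma follows.
\end{proof}

\section{Proofs of Section~\ref{sec-monitors}}

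Put $\gamma:=\beta m^2$.
The constants in $O(\cdot)$ are absolute.
If $x\xrightarrow{w}y$, then $p_{xy}(w)$ and $q_{xy}(w)$ lie in $[2^{-\beta|w|},1]$.
If $y$ is reachable from $x$, it is reachable by a word of length less than $m^2$, for which both numbers are at least $2^{-\gamma}$.
We call such a word a \emph{connector}.

\begin{proof}[Proof of Lemma~\ref{lem-pressure}]
Expand $p_{xz}(uv)$ and $q_{xz}(uv)$ according to the state after~$u$.
Using $(\sum_ia_i)^\alpha\le\sum_ia_i^\alpha$ for positive $a_i$ and $\alpha\in[0,1]$, we get
\begin{equation}\label{eq-subsuper}
\max_yZ_n^\alpha(x,y)Z_{n'}^\alpha(y,z)\ \le\ Z_{n+n'}^\alpha(x,z)\ \le\ \sum_yZ_n^\alpha(x,y)Z_{n'}^\alpha(y,z).
\end{equation}
For $x,z\in D$, only $y\in D$ contribute.
So $\|Z_n^\alpha[D]\|$ is submultiplicative.
By Fekete's lemma the limit exists and the left inequality of the lemma holds.
By H\"older's inequality all entries of $Z_n^\alpha$ are at most~$1$.
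As $D$ contains paths of every length, $\|Z_n^\alpha[D]\|\ge2^{-\beta n}$.
Hence $0\le\Lambda_D\le\beta$.

Choose $x,y\in D$ with $Z_n^\alpha(x,y)\ge m^{-4}\|Z_n^\alpha[D]\|$, and a connector from $y$ to $x$, of length~$h$.
By~\eqref{eq-subsuper}, $Z_{k(n+h)}^\alpha(x,x)\ge(2^{-\gamma}m^{-4}\|Z_n^\alpha[D]\|)^k$ for all~$k$.
Therefore
\[
-n\Lambda_D(\alpha)\ \ge\ -(n+h)\Lambda_D(\alpha)\ \ge\ \log\|Z_n^\alpha[D]\|-\gamma-4\log m,
\]
which is the right inequality.
Finally, $\|Z_n^\alpha[D]\|$ is a finite sum of exponentials in $\alpha$, so its logarithm is convex.
Thus $\Lambda_D$ is a uniform limit of continuous concave functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exponent}]
We estimate $e_{k\ell}$, for $k,\ell\ge1$, by cutting words into $k$ blocks of length~$\ell$.

\emph{Upper bound.}
Expanding according to the states between the blocks and using~\eqref{eq-min}, we get
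\[
e_{k\ell}\le\sum_{x_1,\dots,x_k\in V}\ \sum_{w_1,\dots,w_k\in\Sigma^\ell}\min\Big\{\prod_ip_{x_{i-1}x_i}(w_i),\ \prod_iq_{x_{i-1}x_i}(w_i)\Big\}.
\]
Fix $x_1,\dots,x_k$ for which the inner sum is nonzero.
The components that meet $\{x_0,\dots,x_k\}$ form a chain under~$\preceq$.
For these components, the sets $\{\alpha:\Lambda_D(\alpha)\ge E\}$ are closed intervals by Lemma~\ref{lem-pressure}.
They are nonempty and intersect pairwise, by~\eqref{eq-E}.
So they have a common point~$\alpha$.
Since $\min\{p,q\}\le p^\alpha q^{1-\alpha}$, the inner sum is at most $\prod_iZ_\ell^\alpha(x_{i-1},x_i)$.

If $x_{i-1}$ and $x_i$ lie in the same component, the $i$th factor is at most $2^{-\ell E+O(\gamma)}$ by Lemma~\ref{lem-pressure}.
Otherwise the path moves on to a later strongly connected component, which happens at most $m^2$ times.
Each such factor is at most $1\le2^{-\ell E+\beta\ell}$.
There are at most $m^{2k}$ sequences, so
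\begin{equation}\label{eq-upper}
\log e_{k\ell}\le-k\ell E+O(\gamma k+\gamma\ell).
\end{equation}

\emph{Lower bound.}
Let $D\preceq D'$ attain the minimum in~\eqref{eq-E}.
A \emph{type} is a triple $\tau=(x,y,j)$, with $x,y$ both in $D$ or both in $D'$, such that the set
\[
U_\tau:=\{w\in\Sigma^\ell: x\xrightarrow{w}y\text{ and }2^j\le p_{xy}(w)/q_{xy}(w)<2^{j+1}\}
\]
is nonempty.
There are at most $m^4(2\beta\ell+1)$ types.
Put $b_\tau:=\log\sum_{w\in U_\tau}q_{xy}(w)$ and $a_\tau:=b_\tau+j$.
Both numbers are $O(\beta\ell)$ in absolute value.
The words of $U_\tau$ contribute at most $2\cdot2^{\alpha a_\tau+(1-\alpha)b_\tau}$ to $Z_\ell^\alpha(x,y)$.
For every $\alpha$, one of $\Lambda_D(\alpha)$ and $\Lambda_{D'}(\alpha)$ is at most~$E$.
So Lemma~\ref{lem-pressure} gives
\[
\Gamma:=\min_{\alpha\in[0,1]}\max_\tau\big(\alpha a_\tau+(1-\alpha)b_\tau\big)\ \ge\ -\ell E-O(\gamma+\log\ell).
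\]
By the minimax theorem, the convex hull of the points $(a_\tau,b_\tau)$ contains a point with both coordinates at least~$\Gamma$.
Moving in direction $(1,1)$, we may assume that this point is on the boundary of the polygon.
It then equals $\theta(a_\tau,b_\tau)+(1-\theta)(a_{\tau'},b_{\tau'})$ for some $\theta\in[0,1]$ and types $\tau=(x,y,j)$ and $\tau'=(x',y',j')$.
Name these types so that $x'$ is reachable from~$y$.

Let $k_1:=\lfloor\theta k\rfloor$ and $k_2:=k-k_1$.
Consider the words made of $k_1$ blocks from $U_\tau$ followed by $k_2$ blocks from $U_{\tau'}$.
Before each block insert a fixed connector to its first pair, from the last pair of the previous block or, initially, from~$x_0$.
Different choices of blocks give different words, all of the same length $n'\ge k\ell$.
If $q$ is the product of the values $q_{xy}$ and $q_{x'y'}$ of the chosen blocks, then the resulting word $w$ satisfies
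\[
P_1(w)\ge2^{-\gamma k}\,2^{k_1j+k_2j'}q,\qquad P_2(w)\ge2^{-\gamma k}q .
\]
The sum of $q$ over all choices is $2^{k_1b_\tau+k_2b_{\tau'}}$.
Since $e_{k\ell}\ge e_{n'}$, we conclude
\begin{equation}\label{eq-lower}
\begin{aligned}
\log e_{k\ell}&\ge-\gamma k+\min\{k_1a_\tau+k_2a_{\tau'},\ k_1b_\tau+k_2b_{\tau'}\}\\
&\ge-\gamma k+k\Gamma-O(\beta\ell)\ \ge\ -k\ell E-O(\gamma k+k\log\ell+\beta\ell).
\end{aligned}
\end{equation}

Taking $k=\ell$ in \eqref{eq-upper} and~\eqref{eq-lower} proves the theorem when $n$ is a square.
The general case follows because $e_n$ is monotone, $E\le\beta$, and the squares adjacent to $n$ are at distance $O(\sqrt n)$.
\end{proof}

\section{Proofs of Section~\ref{sec-compute}}

\begin{proof}[Proof of Theorem~\ref{thm-fpras}]
For $|u|\le n$ let $\bar F(u):=\sum_{v\in\Sigma^{n-|u|}}F(uv)$.
Consider the quantity $X:=\sum_u\omega_u\bar F(u)$, summed over the current list; the algorithm does not compute it.
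Initially $X=e_n$, and at the end $X$ is the output.
Step~1 leaves $X$ unchanged, and Step~3 preserves its expectation.

Condition on the list after Step~1 of round $h$, and put $\bar g_i:=\sum_{v\in\Sigma^{n-h}}g_i(v)$.
The left inequality of~\eqref{eq-factor} gives $W_i\bar g_i\le X$ for every~$i$.
The right inequality then gives
\[
\omega_u\bar F(u)\ \le\ 2\sum_i\omega_uf_i(u)\bar g_i\ \le\ 2\sigma_uX .
\]
If $\pi_u<1$, then $\pi_u\ge R\sigma_u$, and so $\omega_u\bar F(u)/\pi_u\le2X/R$.
Hence the conditional variance of the value of $X$ after Step~3 is
\[
\sum_u\big(\omega_u\bar F(u)\big)^2\Big(\frac1{\pi_u}-1\Big)\ \le\ \frac{2X}{R}\sum_u\omega_u\bar F(u)\ =\ \frac{2X^2}{R}.
\]
By induction over the rounds, the output has mean $e_n$ and second moment at most
\[
(1+2/R)^ne_n^2\le\exp(\delta^2/20)\,e_n^2\le(1+\delta^2/10)\,e_n^2 .
\]
By Chebyshev's inequality, it differs from $e_n$ by more than $\delta e_n$ with probability at most~$\frac1{10}$.

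In each round the expected number of kept words is at most $\sum_u2(R\sigma_u+1/N)\le2(R|\I|+1)$.
Abort if more than $20n(R|\I|+1)$ words are kept in some round.
By Markov's inequality and the union bound, this has probability at most~$\frac1{10}$.
The weights are powers of two and grow by a factor of at most $N$ per round.
So all numbers are rationals of polynomial length, Step~3 can be carried out exactly with fair coins, and the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-hard}]
We reduce from counting the models of a DNF formula.
Let the formula have $r$ variables, $k\ge1$ satisfiable terms, and $N$ models.
Both HMCs emit independent blocks, each consisting of a separator and $r$ further symbols.
In each block, $H_1$ chooses a term uniformly and emits a uniformly random assignment that satisfies it.
With probability $1/k$, the HMC $H_2$ emits a uniformly random assignment, and otherwise it emits $r$ copies of a fresh symbol.
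This needs $O(kr)$ states.

The blocks that both HMCs can emit are exactly the models.
Each has probability $2^{-r}/k$ in $H_2$, and at least that probability in~$H_1$.
Hence $e_{j(r+1)}=(N2^{-r}/k)^j$ for all $j$, and Theorem~\ref{thm-exponent} gives
\[
E=\frac{r+\log k-\log N}{r+1}.
\]
An approximation of $E$ within $2^{-2r-2}$ determines $\log N$ within $2^{-r-2}$, and thus determines the integer $N\le2^r$.
\end{proof}

\end{document}
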